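\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\RR}{{\mathcal R}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\BB}{{\mathcal B}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\KK}{{\mathcal K}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\vphi}{{\varphi}}
\newcommand{\ve}{{\varepsilon}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorema*}{Theorem A}
\newtheorem*{theoremb*}{Theorem B}
\newtheorem*{theoremc*}{Theorem C}
\newtheorem*{theoremd*}{Theorem D}
\newtheorem*{conj*}{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Let $0<s<d$ and let $\mu$ be a non-zero finite Borel measure in $\R^d$ whose upper $s$-density and maximal $s$-dimensional Riesz transform are finite $\mu$-a.e. We prove that if
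$$\liminf_{k\to\infty}\frac{\mu(B(x,r_k))}{r_k^s}>0\quad\mbox{ for $\mu$-a.e.\ $x$}$$
for some sequence $r_k\to0$, however sparse, then $s$ is an integer and $\mu$ is $s$-rectifiable. The codimension is arbitrary, and the lower density of $\mu$ may vanish everywhere. The main tool is an $\ve$-regularity theorem for measures with polynomial growth: if $\mu$ is close to an $n$-plane in a ball where its Riesz transform has small mean oscillation, then Jones' square function is small on most of the half ball.
\end{abstract}

\title[Riesz transforms and Jones' square function]{Riesz transforms, Jones' square function and rectifiability of irregular measures in arbitrary codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle


\section{Introduction}

A Radon measure $\mu$ in $\R^d$ is $n$-rectifiable if $\mu\ll\HH^n$ and $\mu$ is concentrated on countably many Lipschitz images of $\R^n$. For $s>0$, the upper and lower $s$-densities of $\mu$ are
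$$\Theta^{s,*}(x,\mu)=\limsup_{r\to0}\frac{\mu(B(x,r))}{r^s},\qquad
\Theta^{s}_*(x,\mu)=\liminf_{r\to0}\frac{\mu(B(x,r))}{r^s}.$$
Given an $n$-plane $L$, we put
$$\beta_{\mu,L}(x,r)=\left(\frac1{r^{n+2}}\int_{B(x,r)}\dist(y,L)^2\,d\mu(y)\right)^{1/2},$$
and $\beta_\mu(x,r)=\inf_L\beta_{\mu,L}(x,r)$. These coefficients describe rectifiability through Jones' square function. In the next result the necessity is due to Tolsa \cite{Tolsa-I} and the sufficiency to Azzam and Tolsa \cite{AT}.

\begin{theorema*}
Let $\mu$ be a finite Borel measure in $\R^d$ with $0<\Theta^{n,*}(x,\mu)<\infty$ $\mu$-a.e. Then $\mu$ is $n$-rectifiable if and only if
\begin{equation}\label{eqjones}
\int_0^\infty\beta_\mu(x,r)^2\,\frac{dr}r<\infty\quad\mbox{ for $\mu$-a.e.\ $x$.}
\end{equation}
\end{theorema*}

The point of Theorem A is that the lower density is allowed to vanish, as it may for $\HH^n$ restricted to a set of finite measure. A central reason to study such measures is the relation between rectifiability and singular integrals. For $0<s<d$, consider the Riesz kernel $K(x)=x/|x|^{s+1}$, and set
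$$\RR^s_\delta\mu(x)=\int_{|x-y|>\delta}K(x-y)\,d\mu(y),\qquad \RR^s_*\mu(x)=\sup_{\delta>0}|\RR^s_\delta\mu(x)|.$$
The Riesz transform is said to be bounded in $L^2(\mu)$ if the operators $f\mapsto\RR^s_\delta(f\mu)$ are bounded there uniformly in $\delta$. The qualitative form of the problem of David and Semmes \cite{DS} is the following (see the survey \cite{Tolsa-icm}).

\begin{conj*}
Let $0<s<d$ and let $\mu\neq0$ be a finite Borel measure in $\R^d$ such that $0<\Theta^{s,*}(x,\mu)<\infty$ and $\RR^s_*\mu(x)<\infty$ $\mu$-a.e. Then $s$ is an integer and $\mu$ is $s$-rectifiable.
\end{conj*}

This is known for $s\leq1$, by the symmetrization method and curvature (see \cite{Leger}, \cite{Prat}). It is also known for $s\geq d-1$, by the works of Eiderman, Nazarov and Volberg \cite{ENVo} and of Nazarov, Tolsa and Volberg \cite{NToV1}, \cite{NToV2}, which depend on a maximum principle. Neither tool is available for $1<s<d-1$. In this range, Vihtil\"a \cite{Vihtila} showed that $s$ must be an integer if the lower density is positive. The case of $n$-AD-regular measures, those with $\mu(B(x,r))\approx r^n$ on their support, has been settled in a recent preprint \cite{OpenAI}:

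\begin{theoremb*}
Let $2\leq n\leq d-2$ and let $\mu$ be an $n$-AD-regular measure in $\R^d$. If the $n$-dimensional Riesz transform is bounded in $L^2(\mu)$, then $\mu$ is uniformly $n$-rectifiable.
\end{theoremb*}

Covering arguments such as the one in \cite{NToV2} lead from AD-regular measures to measures with positive lower density, but no further. When the lower density vanishes and $1<s<d-1$, the published results that we know of concern sets of Cantor type (see \cite{RT} and the references there), or else assume more about the Riesz transform, for example the existence of principal values \cite{Tolsa-jfa}. Our first theorem proves the conjecture, for all $s$ and $d$, as soon as the density ratios stay positive along one sequence of radii.

\begin{theorem}\label{teo1}
Let $0<s<d$ and let $\mu\neq0$ be a finite Borel measure in $\R^d$ such that $\Theta^{s,*}(x,\mu)<\infty$ and $\RR^s_*\mu(x)<\infty$ $\mu$-a.e. Suppose that there is a sequence $r_k\to0$ such that
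\begin{equation}\label{eqseq}
\liminf_{k\to\infty}\frac{\mu(B(x,r_k))}{r_k^s}>0\quad\mbox{ for $\mu$-a.e.\ $x$.}
\end{equation}
Then $s$ is an integer and $\mu$ is $s$-rectifiable.
\end{theorem}

The sequence may be as sparse as we wish. No lower bound is imposed at the other radii, and $\mu$ need not be doubling. In particular, the theorem covers all the measures whose balls have a mass governed by a gauge function.

\begin{coro}\label{coro1}
The conjecture holds for every measure $\mu$ for which there is a function $h:(0,1)\to(0,\infty)$ such that
$$0<\liminf_{r\to0}\frac{\mu(B(x,r))}{h(r)}\leq\limsup_{r\to0}\frac{\mu(B(x,r))}{h(r)}<\infty\quad\mbox{ for $\mu$-a.e.\ $x$.}$$
\end{coro}

Indeed, a positive upper density forces $\limsup_{r\to0}h(r)/r^s>0$, and then \eqref{eqseq} holds along any sequence on which $h(r)/r^s$ is bounded below.

In our second theorem the radii may depend on the point. It says that, in the presence of the Riesz transform, the summability in \eqref{eqjones} can be replaced by the decay of $\beta_\mu$ along a single sequence of scales.

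\begin{theorem}\label{teo2}
Let $0<n<d$ be integers and let $\mu$ be a finite Borel measure in $\R^d$ with $\Theta^{n,*}(x,\mu)<\infty$ $\mu$-a.e. Then $\mu$ is $n$-rectifiable if and only if, for $\mu$-a.e.\ $x$, we have $\RR^n_*\mu(x)<\infty$ and there are radii $r_k=r_k(x)\to0$ such that
\begin{equation}\label{eqflat}
\liminf_{k\to\infty}\frac{\mu(B(x,r_k))}{r_k^n}>0\quad\mbox{ and }\quad\lim_{k\to\infty}\beta_\mu(x,2r_k)=0.
\end{equation}
\end{theorem}

Both results come from a quantitative criterion, for which we need some more notation. We say that $\mu$ has $s$-growth, with constant $C_0$, if $\mu(B(x,r))\leq C_0r^s$ for all $x\in\R^d$ and $r>0$. A test field is a compactly supported Lipschitz map $\psi:\R^d\to\R^d$. If $\mu$ is finite and has $s$-growth, we set
\begin{equation}\label{eqpair}
\langle\RR\mu,\psi\rangle=\frac12\iint\bigl(\psi(x)-\psi(y)\bigr)\cdot K(x-y)\,d\mu(x)\,d\mu(y).
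\end{equation}
This is the limit of $\int\psi\cdot\RR^s_\delta\mu\,d\mu$ as $\delta\to0$. Given a ball $B$ and $v\in L^2(\mu|_B;\R^d)$, we say that $v$ represents $\RR\mu$ in $B$ if $\langle\RR\mu,\psi\rangle=\int v\cdot\psi\,d\mu$ for all test fields $\psi$ supported in $B$ with $\int\psi\,d\mu=0$. Adding a constant to $v$ does not affect this property.

\begin{theorem}\label{teo3}
Let $0<n<d$ be integers, $s=n$, and $C_0,\eta>0$. There are $\ve,\tau_0>0$, depending only on $d$, $C_0$ and $\eta$, with the following property. Let $\mu$ be a finite measure in $\R^d$ with $n$-growth with constant $C_0$, and let $B=B(x_0,r)$. Suppose that $\RR\mu$ is represented in $B$ by $v$, and that
$$\beta_\mu(x_0,r)\leq\ve\quad\mbox{ and }\quad\int_B|v|^2\,d\mu\leq\ve^2r^n.$$
Then there is a Borel set $F\subset\frac12B$ with $\mu(\frac12B\setminus F)\leq\eta\,r^n$ such that, for all $x\in F$,
$$\int_0^{r/2}\beta_\mu(x,t)^2\,\frac{dt}t\leq\eta\quad\mbox{ and }\quad\mu(B(x,t))\geq\tau_0\,t^n\ \mbox{ for $0<t\leq r$.}$$
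In particular, $\mu|_F$ is $n$-rectifiable.
\end{theorem}

For $d=n+1$, a criterion of this type was proved by Girela-Sarri\'on and Tolsa \cite{GT}, by a variational argument and the maximum principle. Theorem \ref{teo3} holds in every codimension, and it does not assume that the Riesz transform is a bounded operator.

We stress that the conjecture is not proved here in full. A positive upper density gives each point its own sequence of good radii, whereas \eqref{eqseq} asks for a common one. Remark \ref{remfinal} describes what is left.

Several ideas below are borrowed. Reflectionless measures and the collapse argument in Lemma \ref{lemplane} come from Jaye and Nazarov \cite{JN1}, \cite{JN2}. Almost orthogonal systems of test fields, and touching points as a way to lower the dimension, appear in \cite{NToV1} and \cite{JN2}; see also \cite{Vihtila}. The role of the normal component of the Riesz transform was recognized in \cite{Tolsa-jfa}. The scheme of Lemma \ref{lemkey} is that of the regularity theorems of De Giorgi and Allard. We do not use Theorem B, and we claim no priority for our arguments in the AD-regular case.

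The paper is organized as follows. Section \ref{sec1} collects some preliminary facts and identifies the reflectionless measures supported on a plane. In Section \ref{sec2} we prove Theorem \ref{teo3}. There we regard the affine functions as approximate solutions of a linear nonlocal equation on $\supp\mu$, and we deduce that the $\beta$ coefficients decay as long as the density is not too small. A stopping time argument then shows that the density seldom becomes small. Theorems \ref{teo1} and \ref{teo2} are proved in Section \ref{sec3}.

Balls are open, $B_T=B(0,T)$, and $\omega_n$ is the volume of the unit ball of $\R^n$. We normalize $\HH^n$ to agree with Lebesgue measure on $n$-planes. We write $A\lesssim B$ if $A\leq CB$ for a constant $C$ which may depend on $d$, $s$ and $C_0$. Any other dependence is shown by a subscript or stated in the text.


\section{Preliminaries}\label{sec1}

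\subsection{Two known results}

The first one is a standard consequence of the $Tb$ theorem of Nazarov, Treil and Volberg (see \cite{NTV} and \cite{Volberg}).

\begin{theoremc*}
Let $\mu$ be a finite Borel measure in $\R^d$ and let $H$ be a Borel set with $\mu(H)>0$ on which $\Theta^{s,*}(\cdot,\mu)$ and $\RR_*^s\mu$ are finite. Then there is a Borel set $H'\subset H$ with $\mu(H')>0$ such that $\mu|_{H'}$ has $s$-growth and the $s$-dimensional Riesz transform is bounded in $L^2(\mu|_{H'})$.
\end{theoremc*}

The second one is the discrete Reifenberg theorem of Naber and Valtorta \cite{NV}, in the pointwise form given by Edelen, Naber and Valtorta \cite{ENVa}.

\begin{theoremd*}
There are $\delta_0,C_1>0$, depending only on $d$, such that the following holds. Let $B(z_i,t_i)$ be finitely many disjoint balls contained in $B_1$, and let $\sigma=\sum_it_i^n\delta_{z_i}$. If $\int_0^\infty\beta_\sigma(z_i,r)^2\,\frac{dr}r\leq\delta_0$ for all $i$, then $\sum_it_i^n\leq C_1$.
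\end{theoremd*}

\subsection{Reflectionless measures}

If $\nu$ has $s$-growth, then for all $x\in\R^d$ and $r>0$,
\begin{equation}\label{eqgrowth}
\int_{|x-y|<r}\frac{d\nu(y)}{|x-y|^{s-1}}\lesssim r,\qquad\int_{|x-y|\geq r}\frac{d\nu(y)}{|x-y|^{s+1}}\lesssim\frac1r.
\end{equation}
So, even if $\nu$ is infinite, the function
$$g_T(x)=\int_{|y|\geq T}\bigl(K(x-y)-K(-y)\bigr)\,d\nu(y)$$
is well defined and continuous in $B_T$, with $g_T(0)=0$. For a test field $\psi$ supported in $B_T$ we put
$$J_T(\nu,\psi)=\langle\RR(\nu|_{B_T}),\psi\rangle+\int\psi\cdot g_T\,d\nu.$$
If $\int\psi\,d\nu=0$, this is the limit of $\langle\RR(\nu|_U),\psi\rangle$ as the bounded open set $U$ increases to $\R^d$. Hence it depends neither on $T$ nor on the choice of the origin, and we denote it by $\langle\RR\nu,\psi\rangle$, in agreement with \eqref{eqpair}.

A measure $\nu$ with $s$-growth is called reflectionless if $\langle\RR\nu,\psi\rangle=0$ for all test fields with $\int\psi\,d\nu=0$. In this case, if $\nu(B_T)>0$, by linearity there is a unique vector $c_T(\nu)$ such that
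\begin{equation}\label{eqct}
J_T(\nu,\psi)=-c_T(\nu)\cdot\int\psi\,d\nu
\end{equation}
for all test fields $\psi$ supported in $B_T$.

We call a sequence of test fields bounded if their Lipschitz constants are bounded and their supports lie in a fixed ball.

\begin{lemma}\label{lemlimit}
Let $\nu_k$ have $s$-growth with constant $C_0$ and converge weakly to $\nu\neq0$.
\begin{itemize}
\item[(a)] Suppose that $\nu(\partial B_T)=0$. If $\psi_k$ is a bounded sequence of test fields, supported in a fixed compact subset of $B_T$ and converging uniformly to $\psi$, then $J_T(\nu_k,\psi_k)\to J_T(\nu,\psi)$.
\item[(b)] If $\langle\RR\nu_k,\psi_k\rangle\to0$ for every bounded sequence of test fields with $\int\psi_k\,d\nu_k=0$, then $\nu$ is reflectionless.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{eqgrowth}, the regions $|x-y|<t$ and $|y|>1/t$ contribute $O(t)$ to the integrals defining $J_T$, uniformly in $k$. Once they are removed by continuous cut-offs, the integrals converge because $\nu_k\times\nu_k\to\nu\times\nu$ weakly. This gives (a). For (b), fix a Lipschitz function $\vphi\geq0$ with compact support and $\int\vphi\,d\nu>0$. Given $\psi$ with $\int\psi\,d\nu=0$, apply (a) to $\psi_k=\psi-a_k\vphi$, where $a_k=\int\psi\,d\nu_k/\int\vphi\,d\nu_k\to0$.
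\end{proof}

\subsection{The case of measures supported on a plane}

No lower regularity is assumed in the next lemma, and this will be essential later.

\begin{lemma}\label{lemplane}
Let $s=n$ and let $\nu$ be a reflectionless measure supported on an $n$-plane $L$. Then $\nu=c\,\HH^n|_L$ for some $c\geq0$.
\end{lemma}

\begin{proof}
We identify $L$ with $\R^n$ and assume $\nu\neq0$. By the growth condition, $\nu=w\,dx$ with $0\leq w\leq C_0/\omega_n$. Denote by $Rw\in BMO(\R^n)$ the classical Riesz transform of $w$ with kernel $K$, which is defined modulo constants. Since $\nu$ is reflectionless, it has a representative $v$ with $w\,v=0$ a.e. Let $\mathcal C$ be the class of all pairs $(w,v)$ with these properties. It is invariant under translations and dilations of the variable.

We claim that there is no sequence $(w_k,v_k)\in\mathcal C$ with $0\in\supp w_k$ such that, for some unit vector $e$ and some $\delta>0$,
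\begin{equation}\label{eqclaim}
\bigl|\{x\in B_T:v_k(x)\cdot e<\delta\}\bigr|\to0\quad\mbox{ for every $T>0$.}
\end{equation}
Suppose there is one. As $w_kv_k=0$, we have $w_k\to0$ in $L^2_{loc}$. In $B_3$ we write $v_k=R(w_k\chi_{B_3})+g_k$. The first term tends to $0$ in $L^2$, and $\nabla g_k\to0$ uniformly in $B_2$. Therefore $g_k\cdot e\geq\delta/2$ in $B_2$ for large $k$.

Fix such a $k$ and drop it from the notation. For $j\geq-1$ let $t_j=1+2^{-j}$ and $m_j=\int_{B_{t_j}}w$. The number $a=m_{-1}$ is as small as we wish. Let us show by induction that
\begin{equation}\label{eqmj}
m_j\leq a\,4^{-nj}.
\end{equation}
This is clear for $j\leq0$. Assume it holds up to some $j\geq0$. Take $0\leq\vphi\leq1$, equal to $1$ in $B_{t_{j+1}}$, vanishing for $|x|\geq(t_j+t_{j+1})/2$, and with Lipschitz constant $\lesssim2^j$. On $\supp\vphi$,
$$\bigl|R(w\chi_{B_3\setminus B_{t_j}})\bigr|\lesssim\sum_{i=-1}^{j-1}2^{ni}m_i\lesssim a,$$
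and so the left hand side is at most $\delta/4$ if $a$ is small. From $\int\vphi\,w\,v\cdot e=0$ and the antisymmetry of $K$ we then get
\begin{align*}
\frac\delta4\,m_{j+1}&\leq\left|\int\vphi\,w\,R(w\chi_{B_{t_j}})\right|\\
&\lesssim2^j\iint_{B_{t_j}\times B_{t_j}}\frac{w(x)\,w(y)}{|x-y|^{n-1}}\,dx\,dy\lesssim2^jm_j^{1+1/n}\leq a^{1+1/n}4^{-nj}.
\end{align*}
For small $a$ this proves \eqref{eqmj}. Thus $w=0$ a.e.\ in $B_1$, which contradicts $0\in\supp w$ and proves the claim.

Now we return to our pair $(w,v)$. Let $S=\supp w$, regarded as a subset of $\R^{n+1}$. For $(x,t)\in\R^{n+1}\setminus S$ set
$$V(x,t)=\int\left(\frac{x-y}{(|x-y|^2+t^2)^{(n+1)/2}}+\frac{y\,\chi_{\{|y|\geq1\}}}{|y|^{n+1}}\right)w(y)\,dy+V_0.$$
We choose the constant $V_0$ so that $V$ is the Poisson extension of $v$ for $t>0$. The function $V$ is harmonic off $S$ and even in $t$, and $|\nabla V|\lesssim1/\dist(\cdot,S)$.

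Suppose that $M=\sup V\cdot e\in(0,\infty]$ for some unit vector $e$. Choose points $X_k\notin S$ in the closed upper half-space with $V(X_k)\cdot e\to M$. Translate and dilate so that a point of $S$ nearest to $X_k$ becomes the origin and $|X_k|=1$. We obtain pairs $(w_k,v_k)\in\mathcal C$ with $0\in\supp w_k$, and functions $V_k$. We may assume that $X_k\to X$. The gradients of the $V_k$ are locally uniformly bounded in the connected open set $D=\R^{n+1}_+\cup B(X,1)$.

If $M=\infty$, it follows that $V_k(0,1)\cdot e\to\infty$. Since the $v_k$ are bounded in $BMO$, the integrals $\int|v_k-V_k(0,1)|\,(1+|x|)^{-n-1}dx$ are bounded, and so \eqref{eqclaim} holds. If $M<\infty$, a subsequence of $V_k\cdot e$ converges in $D$ to a harmonic function which attains its maximum $M$ at $X$. Hence $V_k(0,1)\cdot e\to M$. As $v_k\cdot e\leq M$ a.e., we get \eqref{eqclaim} again, with $\delta=M/2$.

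Both cases are excluded by the claim. So $V\cdot e\leq0$ for all $e$, that is, $V=0$. By the Cauchy--Riemann equations of Stein and Weiss, the Poisson extension of $w$ has zero gradient, and thus $w$ is constant.
\end{proof}


\section{The proof of Theorem \ref{teo3}}\label{sec2}

In this section $s=n$, and $\mu$ and $\mu_k$ denote finite measures with $n$-growth with constant $C_0$.

\subsection{The coefficients $\rho_\mu$}

For scalar or vector functions we consider the form
$$\EE_\mu(f,g)=\iint\frac{(f(x)-f(y))\cdot(g(x)-g(y))}{|x-y|^{n+1}}\,d\mu(x)\,d\mu(y),$$
and $\EE_\mu(f)=\EE_\mu(f,f)$. It is linked to the Riesz transform by the following identity. If $g$ is a real affine function and $f$ is a real Lipschitz function with compact support, then
\begin{equation}\label{eqaffine}
\EE_\mu(f,g)=2\,\langle\RR\mu,f\,\nabla g\rangle.
\end{equation}
If $B$ is a ball of radius $r$ with $\mu(B)\geq\tau r^n$, and $m_Bf$ is the $\mu$-mean of $f$ on $B$, then
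\begin{equation}\label{eqpoincare}
\int_B|f-m_Bf|^2\,d\mu\lesssim\frac r\tau\iint_{B\times B}\frac{|f(x)-f(y)|^2}{|x-y|^{n+1}}\,d\mu(x)\,d\mu(y),
\end{equation}
because the left hand side equals $\frac1{2\mu(B)}\iint_{B\times B}|f(x)-f(y)|^2\,d\mu\,d\mu$.

For $B=B(x,r)$ we define
$$\rho_\mu(B)=\rho_\mu(x,r)=r^{-(n+1)/2}\,\sup_\psi\,\langle\RR\mu,\psi\rangle,$$
where the supremum runs over the test fields supported in $B$ with $\int\psi\,d\mu=0$ and $\EE_\mu(\psi)\leq1$. Like $\beta_\mu$, this coefficient is unchanged if we dilate the space by a factor $t$ and multiply the measure by $t^n$. We normalize $\psi$ by its energy, and not by its Lipschitz constant, in order to detect small amounts of mass lying far from a plane. The coefficients are still square summable over the scales of large density:

\begin{lemma}\label{lembessel}
Suppose that $v$ represents $\RR\mu$ in $B_1$, and let $\tau>0$. Denote by $I_\tau(y)$ the set of integers $j\geq4$ with $\mu(B(y,2^{-j}))\geq\tau2^{-jn}$. Then
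$$\int_{B_{3/4}}\sum_{j\in I_\tau(y)}\rho_\mu(y,2^{-j})^2\,d\mu(y)\lesssim_\tau\int_{B_1}|v|^2\,d\mu.$$
\end{lemma}

\begin{proof}
The constants in this proof may depend on $\tau$. For $j\geq4$ take a maximal $2^{-j}$-separated subset of $\{y\in B_{3/4}:j\in I_\tau(y)\}$, and let $\BB_j$ be the family of balls of radius $2^{1-j}$ centered at its points. These balls lie in $B_1$ and have bounded overlap. Every ball $B(y,2^{-j})$ in the statement is contained in some $B\in\BB_j$, and then $\rho_\mu(y,2^{-j})\lesssim\rho_\mu(B)$. So it is enough to estimate $\sum_j\sum_{B\in\BB_j}\rho_\mu(B)^2\,r(B)^n$.

By \eqref{eqpoincare}, each $\rho_\mu(B)$ is finite. Choose a test field $\psi_B$ supported in $B$, with mean zero, such that
$$\EE_\mu(\psi_B)\leq\frac1{r(B)},\qquad\int v\cdot\psi_B\,d\mu\geq\frac12\,r(B)^{n/2}\rho_\mu(B).$$
Again by \eqref{eqpoincare}, $\|\psi_B\|_{L^2(\mu)}\lesssim1$. Given real numbers $a_B$, put $\Psi_j=\sum_{B\in\BB_j}a_B\psi_B$ and $\alpha_j^2=\sum_{B\in\BB_j}a_B^2$. For each pair $x,y$, only boundedly many $B\in\BB_j$ satisfy $\psi_B(x)\neq\psi_B(y)$. Hence $\EE_\mu(\Psi_j)\lesssim2^j\alpha_j^2$. For $i\geq j$, by \eqref{eqpoincare} and the bounded overlap,
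\begin{align*}
\left|\int\Psi_i\cdot\Psi_j\,d\mu\right|&\lesssim\sum_{B\in\BB_i}|a_B|\,\|\Psi_j-m_B\Psi_j\|_{L^2(\mu|_B)}\\
&\lesssim\alpha_i\,\bigl(2^{-i}\EE_\mu(\Psi_j)\bigr)^{1/2}\lesssim2^{-(i-j)/2}\alpha_i\,\alpha_j.
\end{align*}
Thus $\|\sum_Ba_B\psi_B\|_{L^2(\mu)}^2\lesssim\sum_Ba_B^2$ for all finite sums. By duality, $\sum_B|\int v\cdot\psi_B\,d\mu|^2\lesssim\int_{B_1}|v|^2\,d\mu$, as wished.
\end{proof}

\subsection{Two compactness lemmas}

Since the Riesz transform is nonlocal, we need a version of $\beta_\mu$ with tails:
$$\beta^*_\mu(x,r)=\inf_L\,\sup_{t\geq r}\Bigl(\frac rt\Bigr)^{1/2}\beta_{\mu,L}(x,t).$$
From the definition, for $0<t\leq r$ and $|x-y|\leq r$,
\begin{equation}\label{eqbstar}
\begin{gathered}
\beta_\mu(x,t)\leq\beta^*_\mu(x,t)\leq\Bigl(\frac rt\Bigr)^{(n+2)/2}\beta^*_\mu(x,r),\\
\beta_\mu(x,2r)\lesssim\beta^*_\mu(x,r)\lesssim\beta^*_\mu(y,r).
\end{gathered}
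\end{equation}

\begin{lemma}\label{lemcompact}
Let $\tau>0$ and $A_k\to\infty$. Suppose that
$$\mu_k(B_1)\geq\tau,\qquad\beta^*_{\mu_k}(0,1)\to0,\qquad A_k^{n+1}\rho_{\mu_k}(0,A_k)\to0.$$
Then a subsequence of $\mu_k$ converges weakly to $c\,\HH^n|_L$, where $L$ is an $n$-plane which meets $B_1$ and $c\geq\tau/\omega_n$.
\end{lemma}

\begin{proof}
A subsequence converges to a measure $\nu$ with $\nu(\overline{B_1})\geq\tau$. For large $k$, the planes which almost minimize $\beta^*_{\mu_k}(0,1)$ meet $B_2$. So we may assume that they converge to a plane $L$, and then $\supp\nu\subset L$. If $\psi_k$ is a bounded sequence of test fields with $\int\psi_k\,d\mu_k=0$, then $\EE_{\mu_k}(\psi_k)$ is bounded, by \eqref{eqgrowth}. Hence $\langle\RR\mu_k,\psi_k\rangle\to0$. Now apply Lemmas \ref{lemlimit} and \ref{lemplane}.
\end{proof}

The next lemma says that, in the flat regime, the density around a point can drop abruptly only if the point is far from the plane.

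\begin{lemma}\label{lemfar}
Given $\tau>0$, the following holds for all large enough $A$. Suppose that $\beta^*_\mu(x,t)\leq1/A$, that $A^{n+2}\rho_\mu(x,At)\leq1$, and that
$$\mu(B(x,t/2))\leq\tau t^n\leq\mu(B(x,t)),\qquad\mu(B(x,15t))>61^n\tau t^n.$$
Then $\dist(x,L')\geq t/4$ for every $n$-plane $L'$ with $\beta_{\mu,L'}(x,2t)\leq1/A$.
\end{lemma}

\begin{proof}
Otherwise there are counterexamples $\mu_k$, $L_k'$ with $x=0$, $t=1$ and $A=A_k\to\infty$. We may assume that $\mu_k\to\nu=c\,\HH^n|_L$ as in Lemma \ref{lemcompact}, and that $L_k'\to L'$ with $\dist(0,L')\leq1/4$. Since $\nu|_{B_2}$ is concentrated on $L'$, we have $L'=L$. Then
$$\tau\geq\nu(B_{1/2})\geq c\,\omega_n4^{-n}\geq60^{-n}\,\nu(\overline{B_{15}})\geq(61/60)^n\,\tau,$$
which is absurd.
\end{proof}

\subsection{A key estimate}

\begin{lemma}\label{lemkey}
Given $\tau>0$, there is a power of two $\lambda\in(0,1/2)$ such that the following holds for all large enough $A$. If $\mu(B(x,r))\geq\tau r^n$ and $\beta^*_\mu(x,r)\leq1/A$, then
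$$\beta^*_\mu(x,\lambda r)\leq\frac12\,\beta^*_\mu(x,r)+A^{n+2}\rho_\mu(x,Ar).$$
\end{lemma}

\begin{proof}
The value of $\lambda$, which depends only on $\tau$, $C_0$ and $d$, will be given at the end. Suppose that the statement fails for this $\lambda$. Then there are counterexamples $\mu_k$ with $x=0$, $r=1$ and $A=A_k\to\infty$. Put $b_k=\beta^*_{\mu_k}(0,1)$ and $\EE_k=\EE_{\mu_k}$. By \eqref{eqbstar},
\begin{equation}\label{eqsmallrho}
A_k^{n+2}\rho_{\mu_k}(0,A_k)<\beta^*_{\mu_k}(0,\lambda)\leq\lambda^{-(n+2)/2}\,b_k.
\end{equation}
In particular $b_k>0$, and also $b_k\to0$. Choose planes $L_k$ with $\beta_{\mu_k,L_k}(0,t)\leq2b_kt^{1/2}$ for all $t\geq1$. Write $y=(y',y'')\in\R^n\times\R^{d-n}$. After rotating each $\mu_k$ we have $L_k=\{y''=z_k\}$. By Lemma \ref{lemcompact} we may assume that $\mu_k\to\nu=c\,\HH^n|_L$, where $L=\{y''=z\}$, $|z|<1$ and $c\geq\tau/\omega_n$. The normalized heights $h_k(y)=(y''-z_k)/b_k$ satisfy
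\begin{equation}\label{eqhk}
\int_{B_t}|h_k|^2\,d\mu_k\leq4\,t^{n+3}\quad\mbox{ for $t\geq1$.}
\end{equation}

We say that a sequence of real affine functions $g_k$ is admissible if, for some $C$, we have $|\nabla g_k|\leq C/b_k$ and $\int_{B_t}g_k^2\,d\mu_k\leq Ct^{n+3}$ for all $t\geq1$. By Cauchy--Schwarz on dyadic annuli, such a sequence satisfies
\begin{equation}\label{eqtail}
\int_{|y|\geq R}\frac{|g_k(y)|}{|y|^{n+2}}\,d\mu_k(y)=O(R^{-1/2})\quad\mbox{ for $R\geq1$,}
\end{equation}
uniformly in $k$. By \eqref{eqaffine} and \eqref{eqsmallrho}, it also satisfies
\begin{equation}\label{eqalmost}
|\EE_k(f,g_k)|\leq o(1)\,\EE_k(f)^{1/2}\quad\mbox{ as $k\to\infty$,}
\end{equation}
uniformly over the Lipschitz functions $f$ supported in $B_{A_k}$ with $\int f\,d\mu_k=0$.

We fix a smooth radial function $\zeta$ with $\chi_{B_1}\leq\zeta\leq\chi_{B_2}$. For large $R$ we will use the symmetric cut-off
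$$\zeta_R(x,y)=\bigl(1-\zeta(R(x-y))\bigr)\,\zeta(x/R)\,\zeta(y/R).$$

\medskip
{\em Step 1: an energy estimate.} Let $g_k$ be admissible, $T\geq1$ and $\vphi=\zeta(\cdot/T)$. Put
$$m_k=\frac{\int\vphi^2g_k\,d\mu_k}{\int\vphi^2\,d\mu_k},\qquad G_k=g_k-m_k.$$
The numbers $m_k$ are bounded, so $G_k$ is admissible too. We claim that $\EE_k(\vphi G_k)$ is bounded, and that it tends to $0$ if $g_k\mu_k\to0$ weakly.

By expanding the integrands one finds that $\EE_k(\vphi G_k)=\EE_k(\vphi^2G_k,G_k)+Q_k$, where
$$Q_k=\iint G_k(x)\,G_k(y)\,\frac{(\vphi(x)-\vphi(y))^2}{|x-y|^{n+1}}\,d\mu_k(x)\,d\mu_k(y).$$
All these integrals converge absolutely, since $\mu_k$ is finite. By \eqref{eqgrowth}, $\EE_k(\vphi^2G_k)\leq2\,\EE_k(\vphi G_k)+O(1)$. As $\vphi^2G_k$ has mean zero, \eqref{eqalmost} gives
\begin{equation}\label{eqcacc}
\EE_k(\vphi G_k)\leq Q_k+o(1)\bigl(1+\EE_k(\vphi G_k)\bigr)^{1/2}.
\end{equation}

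Let $Q_{k,R}$ be the integral obtained by inserting the factor $\zeta_R$ in $Q_k$, with $R>10T$. The part removed near the diagonal is $O(1/R)$, by \eqref{eqgrowth} and the inequality $2|G_k(x)G_k(y)|\leq G_k(x)^2+G_k(y)^2$. Using the mean zero property again, the part removed at infinity equals
$$2\iint\vphi(x)^2G_k(x)\,\bigl(1-\zeta(\tfrac yR)\bigr)G_k(y)\left(\frac1{|x-y|^{n+1}}-\frac1{|y|^{n+1}}\right)d\mu_k(y)\,d\mu_k(x),$$
which is $O(R^{-1/2})$ by \eqref{eqtail}. Both bounds are uniform in $k$. Finally, $Q_{k,R}$ is the integral of a fixed continuous function with compact support against $G_k\mu_k\times G_k\mu_k$. So it is bounded in $k$. If $g_k\mu_k\to0$ weakly, then $m_k\to0$ and $Q_{k,R}\to0$ for each $R$, whence $Q_k\to0$. The claim now follows from \eqref{eqcacc}.

In the second case we also obtain strong convergence. Indeed, $\vphi G_k$ vanishes on $B_{4T}\setminus B_{2T}$, whose $\mu_k$-measure is bounded below for large $k$. So $\int|\vphi G_k|^2\,d\mu_k=O(\EE_k(\vphi G_k))$. Therefore, for every admissible sequence,
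\begin{equation}\label{eqstrong}
g_k\mu_k\to0\ \mbox{ weakly}\quad\Longrightarrow\quad\int_{B_1}g_k^2\,d\mu_k\to0.
\end{equation}

\medskip
{\em Step 2: the limit of the heights is affine.} Let $g_k$ be one of the components of $h_k$. By \eqref{eqhk}, after passing to a subsequence, $g_k\mu_k\to g\,\nu$ weakly, where
\begin{equation}\label{eqg}
\int_{B_t}g^2\,d\nu\leq4\,t^{n+3}\quad\mbox{ for $t\geq1$.}
\end{equation}
Let $f\in C_c^\infty(\R^d)$ with $\int f\,d\nu=0$. Choose $a_k\to0$ so that $f_k=f-a_k\zeta$ has mean zero with respect to $\mu_k$. By \eqref{eqalmost}, $\EE_k(f_k,g_k)\to0$.

We insert the factor $\zeta_R$ in the integral defining $\EE_k(f_k,g_k)$. The part removed near the diagonal is $O(R^{-1/2})$, by Cauchy--Schwarz, \eqref{eqgrowth} and the energy bound of Step 1, with $T$ so large that $\supp f_k\subset B_{T-1}$. The part removed at infinity equals
$$2\iint f_k(x)\bigl(1-\zeta(\tfrac yR)\bigr)\left(\frac{g_k(x)-g_k(y)}{|x-y|^{n+1}}+\frac{g_k(y)}{|y|^{n+1}}\right)d\mu_k(y)\,d\mu_k(x),$$
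which is $O(R^{-1/2})$ by \eqref{eqgrowth} and \eqref{eqtail}. Letting $k\to\infty$ in what remains and using the symmetry in $x,y$, we get
$$\int_Lg(x)\left[\int_L\frac{f(x)-f(y)}{|x-y|^{n+1}}\,\zeta_R(x,y)\,d\HH^n(y)\right]d\HH^n(x)=O(R^{-1/2}).$$
Since $f$ is smooth and has mean zero on $L$, the bracket is $O((1+|x|)^{-n-2})$, uniformly in $R$. As $R\to\infty$ it converges to a positive multiple of $(-\Delta)^{1/2}f(x)$, where $\Delta$ is the Laplacian of $L$. By \eqref{eqg} and dominated convergence,
$$\int_Lg\,(-\Delta)^{1/2}f\,d\HH^n=0.$$
By density, this holds for all Schwartz functions $f$ on $L$ with mean zero. Every Schwartz function whose Fourier transform vanishes near the origin has the form $(-\Delta)^{1/2}f$ for such an $f$. So the Fourier transform of $g$ is supported at the origin, and $g$ is a polynomial. By \eqref{eqg}, its degree is at most $1$.

Applying this to each component, we find an affine map $\ell:\R^n\to\R^{d-n}$ such that $(h_k(y)-\ell(y'))\,\mu_k\to0$ weakly. By \eqref{eqg} with $t=2$ and the bound $c\geq\tau/\omega_n$, we have $|\ell(y')|\lesssim_\tau1+|y'|$.

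\medskip
{\em Step 3: a better plane.} Let $L_k'=\{y''=z_k+b_k\ell(y')\}$, so that
$$\dist(y,L_k')\leq b_k\,|h_k(y)-\ell(y')|.$$
The components of $h_k-\ell$ are admissible. By \eqref{eqstrong}, $\beta_{\mu_k,L_k'}(0,t)=o(b_k)$ uniformly for $\lambda\leq t\leq1$. For $t\geq1$, \eqref{eqhk} and the bound on $\ell$ give $\beta_{\mu_k,L_k'}(0,t)\leq C_2\,b_k\,t^{1/2}$, where $C_2$ depends only on $\tau$, $C_0$ and $d$. We take $\lambda$ so that $C_2\lambda^{1/2}\leq1/2$. Then $\beta^*_{\mu_k}(0,\lambda)\leq b_k/2$ for large $k$, and so $\mu_k$ is not a counterexample.
\end{proof}

\subsection{The stopping radii}

Let $\mu$ and $v$ be as in Theorem \ref{teo3}. We may assume that $B=B_1$ and $\mu(B_1)>0$. Let $L_0$ be a plane minimizing $\beta_\mu(0,1)$. It contains the center of mass of $\mu|_{B_1}$, and so it meets $B_1$.

The parameters are chosen in the following order. First we take a small $\tau>0$ depending on $\eta$, and we put $\tau_1=2^{-n}\tau$. Let $\lambda$ be given by Lemma \ref{lemkey} for $\tau_1$. Let $A$ be a power of two so large that Lemma \ref{lemkey} holds for $\tau_1$ and Lemma \ref{lemfar} holds for $\tau$. Then we take a small $\delta>0$, next a small power of two $r_0\leq1/(16A)$, and finally $\ve$. We write $r_k=\lambda^kr_0$.

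For $y\in B_{3/4}$, with the notation of Lemma \ref{lembessel} and $\tau_2=\tau_1A^{-n}$, set
$$P(y)=\beta^*_\mu(y,r_0)^2+\sum_{j\in I_{\tau_2}(y)}\rho_\mu(y,2^{-j})^2.$$
We have $\beta_{\mu,L_0}(y,t)^2\leq\ve^2r_0^{-n-2}$ for $r_0\leq t\leq1/4$, and $\beta_{\mu,L_0}(y,t)\lesssim1$ for $t>1/4$. Together with Lemma \ref{lembessel}, this gives
\begin{equation}\label{eqP}
\int_{B_{3/4}}P\,d\mu\lesssim_\tau\kappa,\qquad\mbox{where }\ \kappa=r_0+\ve^2r_0^{-n-2}.
\end{equation}
Notice that $\kappa$ can be made arbitrarily small once $\tau$ and $\delta$ are fixed.

Let $\KK(y)$ be the set of integers $k\geq0$ such that
$$\mu(B(y,r_j))\geq\tau_1r_j^n\quad\mbox{and}\quad\beta^*_\mu(y,r_j)\leq1/A\qquad\mbox{for all $0\leq j\leq k$.}$$
For $k\in\KK(y)$, Lemma \ref{lemkey} gives
$$\beta^*_\mu(y,r_{k+1})^2\leq\tfrac12\,\beta^*_\mu(y,r_k)^2+2A^{2n+4}\rho_\mu(y,Ar_k)^2,$$
and $\rho_\mu(y,Ar_k)^2$ is one of the terms of $P(y)$. Summing over $k$,
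\begin{equation}\label{eqsum}
\beta^*_\mu(y,r_0)^2+\sum_{k\in\KK(y)}\beta^*_\mu(y,r_{k+1})^2\lesssim_\tau P(y).
\end{equation}

We define the good set
$$G=\bigl\{x\in B_{1/2}:\ P(x)\leq\delta\ \mbox{ and }\ \mu(B(x,r_0/2))\geq\tau r_0^n\bigr\}.$$
The points of $B_{1/2}$ at distance greater than $r_0$ from $L_0$ have measure at most $\ve^2r_0^{-2}$. Among the other points, those with $\mu(B(x,r_0/2))<\tau r_0^n$ can be covered by $Cr_0^{-n}$ balls of this kind. By \eqref{eqP} we infer that
\begin{equation}\label{eqG}
\mu(B_{1/2}\setminus G)\leq C\tau+C(\tau,\delta)\,\kappa.
\end{equation}

For $x\in G$, let $t(x)$ be the infimum of the powers of two $t\leq r_0$ such that $\mu(B(x,t'))\geq\tau(t')^n$ for all powers of two $t'\in[t,r_0]$. Then $t(x)\leq r_0/2$, and if $t(x)>0$,
\begin{equation}\label{eqstop}
\mu\bigl(B(x,t(x)/2)\bigr)\leq\tau\,t(x)^n\leq\mu\bigl(B(x,t(x))\bigr).
\end{equation}
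If $\delta$ is small, \eqref{eqsum} shows by induction that $k\in\KK(x)$ whenever $r_k\geq t(x)$. From \eqref{eqsum} and \eqref{eqbstar} we then obtain, for all $x\in G$,
\begin{equation}\label{eqtree}
\sup_{\substack{t(x)\leq t\leq r_0\\t>0}}\beta^*_\mu(x,t)^2+\int_{t(x)}^{r_0}\beta^*_\mu(x,t)^2\,\frac{dt}t\lesssim_\tau\delta.
\end{equation}

We split $G$ into the sets
\begin{align*}
F&=\{x\in G:t(x)=0\},\\
Z&=\bigl\{x\in G\setminus F:\mu(B(x,15\,t(x)))\leq61^n\tau\,t(x)^n\bigr\},\\
W&=G\setminus(F\cup Z).
\end{align*}
Around a point of $Z$ the whole measure has low density. A point of $W$, on the other hand, lies away from the plane near which the measure is concentrated.

\begin{lemma}\label{lemZ}
If $\delta$ and $\kappa$ are small enough, depending on $\tau$, then $\mu(Z)\leq61^nC_1\tau$.
\end{lemma}

\begin{proof}
By the $5r$-covering theorem there are points $x_i\in Z$, with $t_i=t(x_i)$, such that the balls $B(x_i,3t_i)$ are disjoint and the balls $B(x_i,15t_i)$ cover $Z$. Then $\mu(Z)\leq61^n\tau\sum_it_i^n$. So it suffices to show that $\sum_it_i^n\leq C_1$ for every finite subfamily.

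Let $z_i$ be the center of mass of $\mu$ in $D_i=B(x_i,t_i)$, and let $\sigma=\sum_it_i^n\delta_{z_i}$. The balls $B(z_i,t_i)$ are disjoint and lie in $B_1$. By Jensen's inequality and \eqref{eqstop}, for every $n$-plane $L$,
\begin{equation}\label{eqjensen}
t_i^n\,\dist(z_i,L)^2\leq\frac1\tau\int_{D_i}\dist(y,L)^2\,d\mu(y).
\end{equation}
If $B(z_i,r)$ contains no $z_j$ with $j\neq i$, then $\beta_\sigma(z_i,r)=0$. If it contains such a point, then $r>2(t_i+t_j)$, and both $D_i$ and $D_j$ lie in $B(x_i,2r)$. So in this case \eqref{eqjensen} gives $\beta_\sigma(z_i,r)\lesssim_\tau\beta_\mu(x_i,2r)$. Taking $L=L_0$ in \eqref{eqjensen}, we also get $\beta_\sigma(z_i,r)^2\leq\tau^{-1}\ve^2r^{-n-2}$ for all $r$. By \eqref{eqtree},
$$\int_0^\infty\beta_\sigma(z_i,r)^2\,\frac{dr}r\lesssim_\tau\int_{2t_i}^{\max(2t_i,\,r_0/2)}\beta_\mu(x_i,2r)^2\,\frac{dr}r+\ve^2r_0^{-n-2}\lesssim_\tau\delta+\kappa.$$
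Now the lemma follows from Theorem D.
\end{proof}

\begin{lemma}\label{lemW}
If $\delta$ is small enough, depending on $\tau$, then $\mu(W)\lesssim_\tau\kappa$.
\end{lemma}

\begin{proof}
For $k\geq0$ let $W_k=\{x\in W:r_{k+1}<2t(x)\leq r_k\}$. Fix $x\in W_k$ and let $L$ minimize $\beta_\mu(x,2r_k)$. Let $x'\in W_k\cap B(x,r_k)$ and $t=t(x')$. By \eqref{eqbstar} and \eqref{eqtree},
$$\beta^*_\mu(x',t)\lesssim_\tau\delta^{1/2},\qquad\beta_{\mu,L}(x',2t)\lesssim_\tau\beta_\mu(x,2r_k)\lesssim_\tau\delta^{1/2}.$$
Also, $\rho_\mu(x',At)^2\leq P(x')\leq\delta$. In view of \eqref{eqstop} and the definition of $W$, Lemma \ref{lemfar} applies. It gives $\dist(x',L)\geq t/4\geq\lambda r_k/8$. By Chebyshev's inequality,
\begin{equation}\label{eqWk}
\mu\bigl(W_k\cap B(x,r_k)\bigr)\lesssim_\tau r_k^n\,\beta_\mu(x,2r_k)^2.
\end{equation}

Consider now any $y\in B(x,r_k/2)$. For $j\leq k$ we have $r_j/2\geq t(x)$, and so
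$$\mu(B(y,r_j))\geq\mu(B(x,r_j/2))\geq\tau_1r_j^n,\qquad\beta^*_\mu(y,r_j)\lesssim\beta^*_\mu(x,r_j)\lesssim_\tau\delta^{1/2}.$$
Hence $k\in\KK(y)$. Moreover, $\beta_\mu(x,2r_k)\lesssim\beta^*_\mu(y,r_k)$. Averaging over $y$, from \eqref{eqWk} we get
$$\mu\bigl(W_k\cap B(x,r_k)\bigr)\lesssim_\tau\int_{B(x,r_k/2)}\chi_{\{k\in\KK(y)\}}\,\beta^*_\mu(y,r_k)^2\,d\mu(y).$$
We sum this over the points $x$ of a maximal $r_k$-separated subset of $W_k$, for which the balls $B(x,r_k/2)$ are disjoint, and then over $k$. By \eqref{eqsum} and \eqref{eqP},
$$\mu(W)\lesssim_\tau\int_{B_{3/4}}\sum_{k\in\KK(y)}\beta^*_\mu(y,r_k)^2\,d\mu(y)\lesssim_\tau\kappa.\eqno\qedhere$$
\end{proof}

\subsection{Proof of Theorem \ref{teo3}}

By \eqref{eqG} and Lemmas \ref{lemZ} and \ref{lemW},
$$\mu(B_{1/2}\setminus F)\leq C\tau+C(\tau,\delta)\,\kappa,$$
where $C$ does not depend on $\tau$. For $x\in F$, by \eqref{eqtree} and the flatness of $\mu$ in $B_1$,
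$$\int_0^{1/2}\beta_\mu(x,t)^2\,\frac{dt}t\leq C(\tau)\,\delta+\kappa.$$
Both quantities are at most $\eta$ if $\tau$, $\delta$, $r_0$ and $\ve$ are chosen small in this order. For $x\in F$ and $0<t\leq1$ we have $\mu(B(x,t))\geq\tau_0t^n$, with $\tau_0=\tau_1r_0^n$. By the differentiation theorem, $\mu|_F$ has positive and finite upper density almost everywhere. Since $\beta_{\mu|_F}\leq\beta_\mu$, Theorem A shows that $\mu|_F$ is $n$-rectifiable. \qed


\section{The proof of Theorems \ref{teo1} and \ref{teo2}}\label{sec3}

\subsection{The Main Lemma}

To use Theorem \ref{teo3} we have to find a flat ball which carries a substantial mass. The next result will provide one. Here $s\in(0,d)$ is arbitrary.

\begin{lemma}[Main Lemma]\label{mainlemma}
Let $\nu\neq0$ be a reflectionless measure with $s$-growth. Suppose that, for some $c_0>0$,
\begin{equation}\label{eqnc}
\nu\bigl(\overline{B(z,1)}\bigr)\geq c_0\quad\mbox{ for all $z\in\supp\nu$.}
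\end{equation}
Then $s$ is an integer, and some sequence of translates of $\nu$ converges weakly to a non-zero measure supported on an $s$-plane.
\end{lemma}

Observe that \eqref{eqnc} involves only one scale. The proof depends on the behavior of reflectionless measures next to large holes.

\subsection{Reflectionless measures near a large hole}

\begin{lemma}\label{lemhole}
Let $\nu_j$ be reflectionless measures with $s$-growth with constant $C_0$. Suppose that
$$0\in\supp\nu_j\quad\mbox{ and }\quad\nu_j\bigl(B(-R_je_j,R_j)\bigr)=0,$$
where $R_j\to\infty$ and the unit vectors $e_j$ converge to $e$. If $\nu_j\to\sigma$ weakly, then $\sigma$ is supported on the hyperplane $e^\bot$.
\end{lemma}

\begin{proof}
We may assume that $\sigma\neq0$. By Lemma \ref{lemlimit}, $\sigma$ is reflectionless. Clearly $h(y):=y\cdot e\geq0$ on $\supp\sigma$. We consider only radii $T$ with $\sigma(B_{T/4})>0$ and $\sigma(\partial B_T)=0$. For these, $c_T(\nu_j)\to c_T(\sigma)$, by \eqref{eqct} and Lemma \ref{lemlimit}(a). We will estimate $c_T(\sigma)\cdot e$ from below and from above.

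Fix $j$ and let $u(y)=y\cdot e_j+|y|^2/R_j$. Because of the hole, $u(y)\geq|y|^2/(2R_j)$ on $\supp\nu_j$. For small $t>0$ let
$$f=(t-u)_+,\qquad p=(u-t)_+.$$
The set $\{f>0\}\cap\supp\nu_j$ has positive measure and shrinks to the origin as $t\to0$. So there is a test field $\psi$ supported in $B_T$ which equals $f\,\nabla u$ on $\supp\nu_j$. Since $u$ is quadratic, for $x,y\in\supp\nu_j$,
\begin{align*}
(\psi(x)-\psi(y))\cdot(x-y)&=(f(x)-f(y))(u(x)-u(y))+\frac{f(x)+f(y)}{R_j}\,|x-y|^2\\
&\leq-f(x)\,p(y)-f(y)\,p(x)+\frac{f(x)+f(y)}{R_j}\,|x-y|^2.
\end{align*}
Here we used that $u-t=p-f$ and $fp=0$. By \eqref{eqpair} and \eqref{eqgrowth},
$$\langle\RR(\nu_j|_{B_T}),\psi\rangle\leq\int f(x)\left(\frac{CT}{R_j}-\int_{B_T}\frac{p(y)}{|x-y|^{s+1}}\,d\nu_j(y)\right)d\nu_j(x).$$
We divide by $\int f\,d\nu_j$ and let $t\to0$. By \eqref{eqct}, and since $\nabla u(0)=e_j$ and $g_T(0)=0$, the left hand side tends to $-c_T(\nu_j)\cdot e_j$. By Fatou's lemma we get
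$$c_T(\nu_j)\cdot e_j\geq\int_{B_T}\frac{u(y)}{|y|^{s+1}}\,d\nu_j(y)-\frac{CT}{R_j}.$$
As $u(y)\geq(y\cdot e_j)_+$ on $\supp\nu_j$, letting $j\to\infty$ yields
\begin{equation}\label{eqlower}
c_T(\sigma)\cdot e\geq\int_{B_T}\frac{h(y)}{|y|^{s+1}}\,d\sigma(y).
\end{equation}

For the upper estimate, set
$$\gamma(T)=\int\min\Bigl(\frac{|y|}T,\frac T{|y|}\Bigr)\frac{h(y)}{|y|^{s+1}}\,d\sigma(y).$$
By \eqref{eqgrowth}, $\gamma(T)\lesssim1$. By the growth of $\sigma$, there are arbitrarily large radii $T$ as above such that $\sigma(B_T)\leq4^{s+1}\sigma(B_{T/4})$. For such $T$, take $\vphi$ with $\chi_{B_{T/4}}\leq\vphi\leq\chi_{B_{T/2}}$ and Lipschitz constant $\lesssim1/T$. Let $0<a\leq1$. In \eqref{eqpair} we use $|h(x)-h(y)|\leq|x-y|$ when $|x-y|<aT$, and $|h(x)-h(y)|\leq h(x)+h(y)$ otherwise. This gives
$$|\langle\RR(\sigma|_{B_T}),\vphi\,e\rangle|\lesssim\bigl(a+a^{-s-1}\gamma(T)\bigr)\,\sigma(B_T).$$
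Further, for $x\in B_{T/2}$ with $h(x)\geq0$, the function $g_T$ associated with $\sigma$ satisfies
$$g_T(x)\cdot e=\int_{|y|\geq T}\left(\frac{h(x)-h(y)}{|x-y|^{s+1}}+\frac{h(y)}{|y|^{s+1}}\right)d\sigma(y)\geq-C\,\gamma(T).$$
So \eqref{eqct}, with $\psi=\vphi\,e$, shows that
\begin{equation}\label{equpper}
c_T(\sigma)\cdot e\lesssim a+a^{-s-1}\gamma(T).
\end{equation}

Taking $a=1$ and letting $T\to\infty$ in \eqref{eqlower} and \eqref{equpper}, we see that $I=\int h(y)|y|^{-s-1}\,d\sigma(y)$ is finite. Then $\gamma(T)\to0$, by dominated convergence. The same two inequalities now give $I\lesssim a$ for every $a>0$. Thus $I=0$, that is, $h=0$ $\sigma$-a.e.
\end{proof}

\subsection{Proof of Main Lemma \ref{mainlemma}}

Let $\FF$ be the family of non-zero weak limits of translates of $\nu$. By a diagonal argument, a non-zero weak limit of translates of a member of $\FF$ is again in $\FF$. Every $\sigma\in\FF$ has $s$-growth and is reflectionless, by Lemma \ref{lemlimit}. It also satisfies \eqref{eqnc}, because each point of $\supp\sigma$ is a limit of points from the supports of the translates. Choose $\sigma\in\FF$ so that the affine span $V$ of its support has the least possible dimension $m$.

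Suppose that $m>s$. By \eqref{eqnc} and the growth condition, for large $R$ the set $\supp\sigma\cap B_R$ can be covered by $O(R^s)$ balls of radius $3$. So $\dist(\cdot,\supp\sigma)$ is unbounded on $V$. Take $p_j\in V$ with $R_j=\dist(p_j,\supp\sigma)\to\infty$, and let $y_j\in\supp\sigma$ be a nearest point to $p_j$. Put $e_j=(y_j-p_j)/R_j$ and $\nu_j=\sigma(\cdot+y_j)$. Along a subsequence, $e_j\to e$ and $\nu_j\to\sigma'$. By \eqref{eqnc}, $\sigma'\neq0$, and so $\sigma'\in\FF$. This measure is supported on the linear subspace parallel to $V$, which contains $e$. By Lemma \ref{lemhole} it is also supported on $e^\bot$. This contradicts the minimality of $m$.

Therefore $m\leq s$. A measure with $s$-growth vanishes on every plane of dimension less than $s$, and so $m=s$. \qed

\subsection{Proof of Theorems \ref{teo1} and \ref{teo2}}

We begin with the necessity in Theorem \ref{teo2}. If $\mu$ is $n$-rectifiable, then its density exists and is positive, and $\RR^n_*\mu$ is finite, $\mu$-a.e.\ (see \cite[Chapters 16 and 20]{Mattila}). Then \eqref{eqflat} follows from Theorem A.

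For the remaining assertions we argue by contradiction. If $s$ is not an integer, let $H$ be a Borel set of full measure on which $\Theta^{s,*}(\cdot,\mu)$ and $\RR^s_*\mu$ are finite. If $s=n$ is an integer and $\mu$ is not $n$-rectifiable, notice that $\mu\ll\HH^n$ because the upper density is finite. So we can take a Borel set $H$ of positive measure, on which the same two functions are finite, such that $\mu|_H$ vanishes on all Lipschitz images of $\R^n$.

In both cases we replace $\mu$ by its restriction to the set $H'$ given by Theorem C. By the differentiation theorem, the conditions \eqref{eqseq} and \eqref{eqflat} are inherited by this restriction. Thus we may assume that $\mu\neq0$ has $s$-growth, that the Riesz transform is bounded in $L^2(\mu)$, and, if $s=n$, that
\begin{equation}\label{eqpu}
\mbox{there is no set $F$ with $\mu(F)>0$ such that $\mu|_F$ is $n$-rectifiable.}
\end{equation}
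Let $v$ be a weak limit in $L^2(\mu)$ of $\RR^s_\delta\mu$ along a sequence $\delta\to0$. Then $\langle\RR\mu,\psi\rangle=\int v\cdot\psi\,d\mu$ for all test fields. By the differentiation theorem and the growth condition, for $\mu$-a.e.\ $x$,
\begin{equation}\label{eqleb}
\int_{B(x,r)}|v-v(x)|^2\,d\mu=o(r^s)\quad\mbox{ as $r\to0$.}
\end{equation}

To finish the proof of Theorem \ref{teo2}, take a point $x$ where \eqref{eqflat} and \eqref{eqleb} hold. For some $c>0$ we have $\mu(B(x,r_k))>c\,(2r_k)^n$ for all large $k$. The function $v-v(x)$ represents $\RR\mu$ in $B(x,2r_k)$. So for large $k$ Theorem \ref{teo3} applies to this ball with $\eta=c$, and its conclusion contradicts \eqref{eqpu}.

We turn to Theorem \ref{teo1}. By \eqref{eqseq}, there are $c_0>0$ and $k_0$ such that the set
$$E=\{y:\mu(B(y,r_k))\geq c_0\,r_k^s\ \mbox{ for all $k\geq k_0$}\}$$
has positive measure. Fix a $\mu$-density point $x\in E$ of $E$ where \eqref{eqleb} holds. Let $T_k(y)=(y-x)/r_k$ and $\mu_k=r_k^{-s}(T_k)_\#\mu$. Passing to a subsequence, $\mu_k$ converges weakly to a measure $\nu$ with $s$-growth, and $\nu\neq0$ because $x\in E$. If $\psi_k$ is a bounded sequence of test fields with $\int\psi_k\,d\mu_k=0$, then by \eqref{eqleb}
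$$\langle\RR\mu_k,\psi_k\rangle=r_k^{-s}\int(v-v(x))\cdot(\psi_k\circ T_k)\,d\mu\to0.$$
So $\nu$ is reflectionless, by Lemma \ref{lemlimit}.

Let us check \eqref{eqnc}. If $z\in\supp\nu$ and $a>0$, then $\liminf_k\mu_k(B(z,a))>0$. On the other hand, $\mu_k(B(z,a)\setminus T_k(E))\to0$ because $x$ is a density point. Hence $B(z,a)$ meets $T_k(E)$ for large $k$, and then $\mu_k(B(z,1+a))\geq c_0$. Letting $k\to\infty$ and $a\to0$, we obtain \eqref{eqnc}.

By the Main Lemma, $s=n$ is an integer, and some translates $\nu(\cdot+y_j)$ converge to a measure $\sigma\neq0$ supported on an $n$-plane. Choose $R,c>0$ with $\sigma(B_{R/2})>c\,R^n$, and let $\ve$ be given by Theorem \ref{teo3} for $\eta=c$. If we fix $j$ large, and then take $k$ large, the ball $B=B(x+r_ky_j,\,Rr_k)$ satisfies
$$\mu(\tfrac12B)>c\,r(B)^n\quad\mbox{ and }\quad\beta_\mu(x+r_ky_j,\,Rr_k)\leq\ve.$$
Since $B\subset B(x,(|y_j|+R)r_k)$, \eqref{eqleb} also gives $\int_B|v-v(x)|^2\,d\mu\leq\ve^2r(B)^n$ for large $k$. Theorem \ref{teo3} now contradicts \eqref{eqpu}, and the proof is complete. \qed

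\begin{remark}\label{remfinal}
The hypothesis \eqref{eqseq} was used only to produce a blow-up $\nu$ satisfying \eqref{eqnc}. Under the assumptions of the conjecture one still obtains non-zero reflectionless blow-ups, but the mass of their unit balls might tend to zero along the boundaries of large holes. In that case the limit in Lemma \ref{lemhole} is zero and gives no information. By the last paragraph of the proof, the conjecture for $s=n$ would follow if every non-zero reflectionless measure with $n$-growth had a sequence of translates and $n$-dimensional rescalings converging to a non-zero measure on an $n$-plane. We do not know whether this is true for all $n$ and $d$.
\end{remark}


\end{document}
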